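\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbF}{{\mathbb{F}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\N}{{\mathcal{N}}}
\newcommand{\R}{{\mathcal{R}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\Go}{G^{(0)}}
\newcommand{\vac}{\mathbf{1}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ca}{\mathrm{C}^*}
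\newcommand{\sca}[1]{\left\langle#1\right\rangle}

\begin{document}

\title[Semigroupoid algebras and tensor algebras]{Semigroupoid algebras which are isomorphic to tensor algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 46L08, 47L40, 47L65, 22A22}
\thanks{{\it Key words and phrases:} tensor algebra, limit algebra, \'etale groupoid, cocycle, bounded isomorphism}

\begin{abstract}
Let $P$ be an open semigroupoid containing the units of a twisted Hausdorff \'etale groupoid $G$, and let $\A(P)$ be the corresponding subalgebra of the reduced $\ca$-algebra. We prove that $\A(P)$ is isometrically isomorphic to a tensor algebra precisely when $P$ is a tree with a continuous coherent cocycle. Katsoulis and Ramsey had obtained this for triangular limit algebras. When $G$ is topologically principal, and in particular for every limit algebra, we also determine when $\A(P)$ is isomorphic to a tensor algebra merely as a complex algebra. The least distortion of such an isomorphism is the square root of the width of $P$.
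\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the overlap of two classes of non-selfadjoint operator algebras. The first consists of the algebras $\A(P)$ associated with an open semigroupoid $P$ in an \'etale groupoid. It goes back to Muhly and Solel \cite{MScrel}, and it contains the limit algebras \cite{Pow}, the semicrossed products of homeomorphisms and the algebras generated by monoids in reduced group $\ca$-algebras. The second is the class of tensor algebras of $\ca$-correspondences \cite{MS}. Katsoulis and Ramsey \cite[Theorem 3.11]{KR} identified, up to isometric isomorphism, the tensor algebras among the triangular limit algebras: they are those whose fundamental relation is a tree carrying a continuous coherent cocycle with values in $\bbZ_0^+=\{0,1,2,\dots\}$. Thus their theorem assumes that the algebra is triangular, that the ambient $\ca$-algebra is AF and that the isomorphism is isometric. Our objective is to remove these three assumptions.

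In Theorem~\ref{isometric} we show that the criterion of \cite{KR} is valid for every open semigroupoid in every twisted Hausdorff \'etale groupoid. No assumption is made on the diagonal, on the isotropy or on amenability. In Theorem~\ref{main} we allow arbitrary algebra isomorphisms. There the groupoid is topologically principal, a setting which covers all limit algebras, all $\ca$-diagonals \cite{Kum} and all separable Cartan pairs \cite{Ren}. The answer is now different. The cocycle must still exist, but in place of a tree one needs a separated multitree of finite width $w(P)$. (See Section~\ref{sec:iso} for the definitions; the trees are the semigroupoids of width one.) In that case
\[
\min \|\phi\|\,\|\phi^{-1}\|=\min \|\phi\|_{cb}\,\|\phi^{-1}\|_{cb}=\sqrt{w(P)},
\]
where $\phi$ ranges over all isomorphisms from all tensor algebras onto $\A(P)$. Every width occurs for a triangular limit algebra, and none of the conditions can be omitted (Example~\ref{independent}). Theorem~\ref{main} fails for general \'etale groupoids (Example~\ref{free}).

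These results bear on the search for Dirichlet algebras which are not tensor algebras. The first examples, due to Kakariadis \cite{Kak}, exclude completely isometric isomorphisms, and those of \cite{KR, KRMem} exclude isometric ones. Corollary~\ref{nest} shows that the full nest algebras considered in \cite{KR} are not even algebraically isomorphic to tensor algebras.

The proof in \cite{KR} reads the cocycle off the gauge action, using the fact that closed bimodules over the diagonal are spanned by matrix units. Neither of our theorems can be proved this way. In the presence of isotropy the gauge action need not respect the groupoid, as the M\"obius automorphisms of the disc algebra show, and a bounded isomorphism need not respect the diagonal. Donsig and Pitts \cite{DP} have studied bounded isomorphisms between triangular subalgebras of $\ca$-diagonals, but here only one of the two algebras comes with coordinates. We adapt the M\"obius transformations of Voiculescu \cite{Voi} and Muhly and Solel \cite{MSaut}, a factorization of Fej\'er--Riesz type (compare \cite{Pop}), and the automatic continuity argument of Donsig, Hudson and Katsoulis \cite{DHK}. The correspondence that we attach to a cocycle is modeled on those of \cite{KR} and of Rennie, Robertson and Sims \cite{RRS}.

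\section{Preliminaries}

Throughout, $G$ is a locally compact Hausdorff \'etale groupoid with unit space $\Go$, range and source maps $r,s$, and a fixed twist, which we regard as a Fell line bundle over $G$. For $W\subseteq G$ and $y\in\Go$ we put $W_y=W\cap s^{-1}(y)$. We write $\C$ for the reduced $\ca$-algebra, $\lambda_y$ for its regular representation on the space $\ell^2(G_y)$ of square summable sections, and $\D=C_0(\Go)$. As in \cite{Ren}, the elements of $\C$ are viewed as continuous sections, with $|a(g)|\leq\|a\|$ and
\[
(ab)(g)=\sum_{hk=g}a(h)b(k),\qquad a^*(g)=a(g^{-1})^*.
\]
The evaluations at the units form a faithful family of states. For $M\subseteq\C$, we denote by $\supp M$ the open set of points at which some element of $M$ is non-zero.

If $W\subseteq G$ is open, then $C_c(W)$ is the space of continuous sections with compact support in $W$, and $\A(W)$ is its closure in $\C$. If $W$ is a bisection, the norm on $C_c(W)$ is the supremum norm. A \textit{bump at $g$} is a section $f$ of norm one, compactly supported in an open bisection, with $|f|=1$ near $g$. Bumps at units which are denoted by the letter $d$ are understood to be positive elements of $\D$, unless they are defined otherwise. A bump at $g$ is \textit{small} if it is supported in a sufficiently small neighborhood of $g$. For a bump $f$ at $g$ and any $a\in\C$ we have
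\[
(fa)(gk)=f(g)a(k),\qquad (af)(kg)=a(k)f(g),
\]
whenever the products are defined. A section $a$ supported near $gk$ equals $f(f^*a)$, and so a partition of unity shows that
\begin{equation}\label{products}
C_c(VW)=\operatorname{span}C_c(V)C_c(W)\qquad\text{for open }V,W\subseteq G.
\end{equation}

An \textit{open semigroupoid} is an open set $P$ with $\Go\subseteq P\subseteq G$ and $PP\subseteq P$. Given $P$, we will always write
\[
\A=\A(P),\qquad H=P\cap P^{-1},\qquad \N=\A(H),\qquad Q=P\setminus H .
\]
Note that $PQ\cup QP\subseteq Q$. We let $Q^n$ be the set of products of $n$ elements of $Q$, and $Q^0=P$. A limit algebra is spanned by its matrix units, so it is the algebra $\A(P)$ with $P$ its fundamental relation $\R(\A)$. More generally, every closed subalgebra of a separable nuclear $\ca$-algebra which contains a $\ca$-diagonal is of the form $\A(P)$ \cite{MQS}.

Let $\lambda_y^P$ be the restriction of $\lambda_y|_\A$ to the invariant subspace $\ell^2(P_y)$. For $k\in G_y$, right translation by $k$ gives a unitary equivalence
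\begin{equation}\label{translate}
\lambda_y(\,\cdot\,)|_{\ell^2(Pk)}\simeq\lambda^P_{r(k)}
\end{equation}
of representations of $\A$. The same holds for $H$ in place of $P$. Since the sets $Hk$ partition $G_y$, the representation $\bigoplus_y\lambda_y^H$ of $\N$ is faithful. Suppose that $Q$ is open. Then for $a\in C_c(P)$ we have $a|_H\in C_c(H)$, and $\lambda_y^H(a|_H)$ is a compression of $\lambda_y(a)$. Hence in that case
\[
\Delta:\A\longrightarrow\N,\qquad \Delta(a)=a|_H,
\]
is a contractive idempotent homomorphism with kernel $\A(Q)$.

Now let $Y$ be a $\ca$-correspondence over a $\ca$-algebra $B$. Its Toeplitz algebra $\T_Y$ acts faithfully on the Fock module $\bigoplus_{n\geq0}Y^{\otimes n}$, and the tensor algebra $T=\T_Y^+$ is the closed subalgebra generated by $B$ and $Y$; see \cite{MS}. Let $Y^n\subseteq T$ be the closed span of the products of $n$ elements of $Y$, with $Y^0=B$. Then $(Y^m)^*Y^n\subseteq Y^{n-m}$ for $m\leq n$. The gauge action provides contractive Fourier projections $E_n$ on $\T_Y$, with $E_n(T)=Y^n$ for $n\geq 0$, and Fourier series are Ces\`aro summable. In particular $T\cap T^*=B$. Let
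\[
T_n=\{a\in T\mid E_k(a)=0\text{ for }k<n\}.
\]
For $n\geq1$ this ideal is the closed span of the products of $n$ elements of $T_1$. The Poisson means $\gamma_t=\sum_{n\geq0} t^nE_n$, $0\leq t<1$, are contractive endomorphisms of $T$ which tend pointwise to the identity as $t\to1$. By the Schwarz lemma, $\|\gamma_t(a)\|\leq t^n\|a\|$ for $a\in T_n$.

\section{Identifying the tensor algebras up to isometric isomorphism}\label{sec:iso}

The first definition is that of \cite{KR}, adjusted to allow a non-commutative diagonal.

\begin{definition}
A \textit{cocycle} on $P$ is a map $\delta:P\to\bbZ_0^+$ with $\delta(gk)=\delta(g)+\delta(k)$ and $\delta^{-1}(\{0\})=H$. We write $P_n=\delta^{-1}(\{n\})$, and call $\delta$ \textit{coherent} if $P_n=(P_1)^n$ for all $n\geq1$.
\end{definition}

There is at most one coherent cocycle, since it must be given by
\begin{equation}\label{length}
\delta(g)=\sup\{n\mid g\in Q^n\}.
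\end{equation}
Conversely, the function (\ref{length}) always satisfies $\delta(gk)\geq\delta(g)+\delta(k)$. If it is finite and additive, then it is a coherent cocycle.

\begin{definition}
Two elements $g,g'\in P$ with the same range are \textit{comparable} if $g^{-1}g'\in P\cup P^{-1}$. The \textit{width} $w(P)$ is the supremum of the sizes of the finite sets of pairwise incomparable elements of $P$ with a common range. We say that
\begin{itemize}
\item[(i)] $P$ is a \textit{tree} if $w(P)=1$;
\item[(ii)] $P$ is a \textit{multitree} if $g$ and $g'$ are comparable whenever $gk=g'k'$ with $g,g',k,k'\in P$;
\item[(iii)] $P$ is \textit{separated} if $H$ is relatively closed in $P^{-1}P$.
\end{itemize}
\end{definition}

For a fundamental relation, (i) is the notion used in \cite{KR}, and (ii) says that any two points of an order interval are comparable. Condition (iii) is automatic if $\A$ is triangular, i.e., $H=\Go$. It is also automatic for a tree with a continuous cocycle, since then $P^{-1}P\setminus H=Q\cup Q^{-1}$ is open. If $P$ has a coherent cocycle, then $P$ is a multitree if and only if, for elements of $P$,
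\begin{equation}\label{UF}
gk=g'k'\ \text{ and }\ \delta(g)=\delta(g')\quad\Longrightarrow\quad g^{-1}g'\in H.
\end{equation}
Indeed, comparable elements of equal degree differ by an element of $H$. Conversely, if $gk=g'k'$ and $\delta(g)\leq\delta(g')$, apply (\ref{UF}) to $g$ and a left factor of $g'$ of degree $\delta(g)$.

We need the following factorization lemma.

\begin{lemma}\label{factor}
Let $T=\T_Y^+$, $a\in T$ and $\eps>0$. There is an invertible element $b$ of the unitization of $T$ with $a^*a\leq b^*b\leq a^*a+\eps$.
\end{lemma}

\begin{proof}
After adjoining a unit to $B$, we may assume that $B$ is unital and acts unitally on $Y$. Let $\vac$ be the vacuum vector and $S=\overline{T+T^*}$. Then $ST\subseteq S$. If $x\in S$ and $x\vac=\vac$, then $E_n(x)=0$ for $n\geq1$, and so $x\in T^*$.

Choose a polynomial $a_0\in T$, of degree $k$ say, so that $h=a_0^*a_0+\eps/2$ lies between $a^*a$ and $a^*a+\eps$. Put $h_t=(1-t)+th$ for $0\leq t\leq1$, and choose constants with $0<m\leq h_t\leq M$. Then
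\[
h_t^{-1}\vac=M^{-1}\sum_{j\geq0}(1-h_t/M)^j\vac .
\]
The $j$-th summand has degree at most $jk$, so it equals $p\vac$ for a polynomial $p\in T$ of norm at most $(jk+1)(1-m/M)^j$. Summing, we obtain a continuous path $c_t\in T$ with $c_0=1$ and $h_tc_t\vac=\vac$. Hence $c_t^*h_t\in T$, and $e_t=c_t^*h_tc_t$ lies in $T\cap T^*=B$. Moreover $e_t=\langle h_t^{-1}\vac,\vac\rangle\geq M^{-1}$. Thus $e_t^{-1}c_t^*h_t$ is a left inverse of $c_t$ in $T$. The idempotents $c_te_t^{-1}c_t^*h_t$ form a continuous path starting at $1$, so they all equal $1$. Take $b=e_1^{1/2}c_1^{-1}$; then $b^*b=h$.
\end{proof}

In the next four lemmas, $\A$ is identified with a tensor algebra $T=\T_Y^+$ by means of an isometric isomorphism. A contractive homomorphism between $\ca$-algebras is a $*$-homomorphism, and so $B=\A\cap\A^*$ as $\ca$-algebras. We write $*$ for the involution of $\C$ and $\dagger$ for that of $\T_Y$.

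\begin{lemma}\label{diagonal}
The set $Q$ is open and $B=\N$.
\end{lemma}

\begin{proof}
Clearly $\N\subseteq B$ and $\supp B\subseteq H$. Let $g\in P\cap\overline H$ and let $f\in C_c(P)$ be a bump at $g$. If $h\in H$ is close to $g$ and $d$ is a small bump at $s(h)$, then $fd\in\N$. Hence $E_0(f)d=fd$, and $E_0(f)(h)=f(h)$. By continuity $E_0(f)(g)\neq0$, so $g\in H$. Thus $Q$ is open. Finally, every $b\in B$ equals $\Delta(b)\in\N$.
\end{proof}

\begin{lemma}\label{inner}
We have $\xi^*\eta=\sca{\xi,\eta}$ for all $\xi,\eta\in Y$.
\end{lemma}

\begin{proof}
Fix $y\in\Go$. A norm preserving extension $\omega$ to $\T_Y$ of the functional $a\mapsto a(y)$ is a state, since it takes the value $1$ at every bump $d$ at $y$. Put $(a\,|\,b)=\omega(a^\dagger b)$. We claim that
\begin{equation}\label{forms}
(a\,|\,b)=(a^*b)(y),\qquad a,b\in\A.
\end{equation}

For $g\in P_y$ consider the right ideal
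\[
R_g=\{a\in\A\mid a(k)=0\text{ whenever }k\in P\text{ and }g\in kQ\}.
\]
We extend $\Delta$, $\omega$ and evaluation at $y$ to the unitizations. For $v\in R_g$ and any $b$ in the unitization of $\A$, the convolution formula gives $(vb)(g)=(v\Delta(b))(g)$. Given $a\in R_g$, take $b$ as in Lemma~\ref{factor}, and put $v=ab^{-1}\in R_g$ and $m=\Delta(b)$. Since $\|v\|\leq1$,
\[
|a(g)|^2=|(vm)(g)|^2\leq(m^*v^*vm)(y)\leq\omega(m^*m).
\]
Also $\omega(m^*m)=\omega(m^*b)$, so the Cauchy--Schwarz inequality gives $\omega(m^*m)\leq\omega(b^\dagger b)\leq(a\,|\,a)+\eps$. Therefore $|a(g)|^2\leq(a\,|\,a)$ on $R_g$. A bump $f\in C_c(P)$ at $g$ belongs to $R_g$ and gives equality, because $(f\,|\,f)\leq1$. The Cauchy--Schwarz inequality for the positive form $(a\,|\,a')-a(g)^*a'(g)$ on $R_g$ now yields
\begin{equation}\label{extremal}
(f\,|\,a)=f(g)^*a(g)=(f^*a)(y),\qquad a\in R_g.
\end{equation}

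Neither side of (\ref{forms}) changes when $a$ or $b$ is multiplied on the right by a bump $d$ at $y$. If $a\in C_c(P)$ vanishes on $P_y$, then $\|ad\|\to0$ as the support of $d$ shrinks. So it suffices to verify (\ref{forms}) for small bumps $f,f'$ at points $g,g'\in P_y$. We cannot have both $g\in g'Q$ and $g'\in gQ$; by symmetry assume that $g\notin g'Q$. Then $f'\in R_g$, because $f'$ vanishes on $r^{-1}(r(g))\setminus\{g'\}$. Hence (\ref{extremal}) applies and the claim is proved.

Let $\xi\in Y$. Since $\|\xi(\sca{\xi,\xi}+\eps)^{-1/2}\|\leq1$ for all $\eps>0$, the element $\sca{\xi,\xi}-\xi^*\xi$ of $\C$ is positive. By (\ref{forms}) it vanishes on $\Go$, so it is zero. Now polarize.
\end{proof}

The correspondence $Y$ need not be contained in $\A(Q)$. We will correct this with a M\"obius transformation, whose center is supplied by the next lemma. The set $U=r(Q)$ is open and $H$-invariant, so $I=\A(H\cap r^{-1}(U))$ is an ideal of $\N$. An approximate unit $(u_\alpha)$ for $C_0(U)$ is an approximate unit for $I$ and a left approximate unit for $\A(Q)$. If $\xi\in Y$, then $u_\alpha(\xi-\Delta(\xi))\to\xi-\Delta(\xi)$, and applying $E_1$ we get $u_\alpha\xi\to\xi$.

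\begin{lemma}\label{center}
There is a contraction $\zeta\in\C^{**}$, commuting with $\N^{**}$, with the following properties.
\begin{itemize}
\item[(i)] $\Delta(\xi)=\zeta^*\xi$ for all $\xi\in Y$, and $\rho=\zeta^*\zeta$ is a central element of $\N^{**}$.
\item[(ii)] $\zeta I\subseteq Y$ and $\rho I\subseteq I$.
\item[(iii)] $(1-\rho)I$ is dense in $I$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{inner}, the closed span $\K$ of $YY^*$ is a $\ca$-subalgebra of $\C$ and an $\N$-bimodule. Its support projection $e\in\C^{**}$ commutes with $\N$ and acts as a left unit on $Y$.

(i) Choose a net of contractions $k=\sum_i\xi_i\eta_i^*$, with $\xi_i,\eta_i\in Y$, such that $k\xi\to\xi$ for all $\xi\in Y$. The elements $\zeta_k=\sum_i\eta_i\Delta(\xi_i)^*$ of $Y$ satisfy $\zeta_k^*\xi=\Delta(k\xi)$, so they are contractions. Let $\zeta\in Y^{**}$ be a weak* cluster point. Then $\zeta^*\xi=\Delta(\xi)$ and $\rho\in\N^{**}$. For $b\in\N$ we have $(b\zeta-\zeta b)^*Y=0$, and hence $b\zeta=\zeta b$.

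(ii) Let $f\in C_c(Q)$ be a bump and $f_n=E_n(f)$. We claim that $\|f_0\|<1$. If not, some state $\omega$ of $\N$ has $\omega(f_0^*f_0)=1$. For $n\geq1$ we have $f_0^*f_0+\sca{f_n,f_n}\leq E_0(f^\dagger f)\leq1$. Also $\Delta(f_n)^*\Delta(f_n)\leq\sca{f_n,f_n}$, since $\Delta$ is a contractive module map. So $\omega(f_0^*\Delta(f_n))=0$ for $n\geq1$. Ces\`aro summation gives $\omega(f_0^*\Delta(f))=1$, which contradicts $\Delta(f)=0$.

Since $(1-e)f=(1-e)f_0$, it follows that $\|(1-e)ff^*\|<1$. Hence any $a\in\D$ with $ff^*a=a$ satisfies $(1-e)a=0$, and so $a\in\K^{**}\cap\C=\K$. As $f$ varies, these elements span $C_c(U)$. Therefore $I\subseteq\K$. Now $\xi\eta^*\zeta=\xi\Delta(\eta)^*$ shows that $\K\zeta\subseteq Y$. Thus $\zeta I=I\zeta\subseteq Y$ and $\rho I\subseteq\zeta^*YI\subseteq I$.

(iii) Otherwise there is a state $\omega$ of $\N$ with $\omega(u_\alpha)\to1$ and $\omega(\rho)=1$. Extend $\omega\circ\Delta$ to a state $\omega'$ of $\C$. By (i), $\omega'(\zeta)=\omega(\rho)=1$, and so $\omega'$ vanishes on $(1-\zeta^*)\C$. A telescoping sum, applied to $\xi_1\cdots\xi_n-\Delta(\xi_1)\cdots\Delta(\xi_n)$, shows that $\ker\Delta$ is generated as a closed right ideal by the elements $\xi-\Delta(\xi)=(1-\zeta^*)\xi$, $\xi\in Y$. Hence $\omega(ff^*)=\omega'(ff^*)=0$ for every bump $f\in C_c(Q)$. So $\omega$ vanishes on $C_0(U)$, a contradiction.
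\end{proof}

\begin{lemma}\label{mobius}
There is a closed $\N$-bimodule $X\subseteq\A(Q)$ such that $X^*X\subseteq\N$ and $\A$ is generated by $\N$ and $X$.
\end{lemma}

\begin{proof}
For $t<1$ let $z_t$ be the spectral projection of $\rho$ for $[0,t]$. It commutes with $\N$ and with $\zeta$, and $\|\zeta z_t\|<1$. Inverses below are taken in $z_t\C^{**}z_t$. By Lemma~\ref{center} and the remarks before it, we have $\zeta\A(Q)\subseteq\A(Q)$ and $\chi(\rho)Y\subseteq Y$ for every continuous function $\chi$, and the bimodule
\[
Y_0=\{\xi\in Y\mid z_t\xi=\xi\text{ for some }t<1\}
\]
is dense in $Y$. Define a bimodule map $\Theta:Y_0\to\A(Q)$ by
\[
\Theta(\xi)=(1-\zeta)^{-1}(1-\zeta^*)\xi=\sum_{n\geq0}\zeta^n(\xi-\Delta(\xi)),
\]
and let $X$ be the closure of its range. We have
\[
(1-\zeta^*)^{-1}(1-\rho)(1-\zeta)^{-1}=(1-\zeta)^{-1}(1-\zeta\zeta^*)(1-\zeta^*)^{-1},
\]
since both sides equal $(1-\zeta)^{-1}+(1-\zeta^*)^{-1}-1$. Consequently, with $\xi'=(1-\rho)^{-1}\xi\in Y$,
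\[
\Theta(\xi)^*\Theta(\eta)=\xi^*(1-\rho)^{-1}(1-\zeta\zeta^*)\eta=\sca{\xi',\eta}-\Delta(\xi')^*\Delta(\eta)\in\N .
\]

Let $\A'$ be the closed algebra generated by $\N$ and $X$, and let $\xi=z_t\xi\in Y_0$. Put $v=(1-\zeta)^{-1}(1-\zeta^*)\zeta z_t$. The same computation gives $v^*v=\rho z_t$, so $\|v\|<1$. Since $z_t+v=(1-\rho)(1-\zeta)^{-1}z_t$, we obtain
\[
\xi-\Delta(\xi)=(1-\zeta)\Theta(\xi)=\sum_{n\geq0}(-v)^n\,\Theta((1-\rho)\xi).
\]
Choose $\chi\in C_c[0,1)$ equal to $1$ on $[0,t]$. If $a=z_ta\in\A'\cap\A(Q)$, then
\[
va=\lim_\alpha\Theta(\chi(\rho)\zeta u_\alpha)\,a\in\A'\cap\A(Q).
\]
So every term of the last series is in $\A'$. Hence $Y_0\subseteq\A'$ and $\A'=\A$.
\end{proof}

We can now prove one half of the first theorem.

\begin{proposition}\label{necessity}
If $\A(P)$ is isometrically isomorphic to a tensor algebra, then $P$ is a tree with a continuous coherent cocycle.
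\end{proposition}

\begin{proof}
Let $X$ be as in Lemma~\ref{mobius}, and let $X^n$ be the closed span of the products of $n$ elements of $X$, with $X^0=\N$. Since $X^*X\subseteq\N$, we have $\A^*\A\subseteq\overline{\A+\A^*}$. Applying this to bumps we get $P^{-1}P\subseteq P\cup P^{-1}$, so $P$ is a tree.

The kernel $\A(Q)$ of $\Delta$ is the closed span of the spaces $X^k$, $k\geq1$. By (\ref{products}), $\A(Q^n)$ is the closed span of the $X^k$, $k\geq n$. If $\xi\in X^n$ and $f\in C_c(Q^{n+1})$ is a bump at $g$, then $\xi^*f\in\A(Q)$, and so $\xi(g)^*f(g)=(\xi^*f)(s(g))=0$. Thus $\supp X^n\subseteq Q^n\setminus Q^{n+1}$. The open sets $\supp X^n$ cover $P$, and therefore the function $\delta$ of (\ref{length}) is finite and continuous.

Suppose that $gk=h_1\cdots h_m$ with $g,k\in P$ and $h_i\in Q$. Let $j\geq0$ be the largest index with $g\in h_1\cdots h_jP$, so that $\delta(g)\geq j$. If $j<m$, then $g^{-1}h_1\cdots h_{j+1}\in Q$ since $P$ is a tree, and so $\delta(k)\geq m-j$. In all cases $\delta(g)+\delta(k)\geq m$. Hence $\delta$ is additive.
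\end{proof}

We prove the converse in the generality required for the next section.

\begin{proposition}\label{sufficiency}
Let $P$ be a separated multitree of finite width $w$ with a continuous coherent cocycle. Then there are a $\ca$-correspondence $X$ over $\N$ and an isomorphism $\Lambda:\A\to\T_X^+$ with $\|\Lambda\|_{cb}\leq1$ and $\|\Lambda^{-1}\|_{cb}\leq\sqrt w$.
\end{proposition}

\begin{proof}
For $a,b\in C_c(P)$ put $\sca{a,b}=(a^*b)|_H$. This belongs to $C_c(H)$ because $H$ is clopen in $P^{-1}P$, and $\lambda_y^H(\sca{a,b})$ is the compression of $\lambda_y(a^*b)$ to $\ell^2(H_y)$. So we have an $\N$-valued inner product. Let $F$ be the completion, a Hilbert $\N$-module. Left multiplication by $a\in C_c(P)$ extends to an operator $\Lambda(a)$ on $F$ of norm at most $\|a\|$, and this makes $F$ a correspondence over $\N$. It is the orthogonal sum of the closures $X_n$ of the spaces $C_c(P_n)$, and $X_0=\N$. Put $X=X_1$.

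For $a,a'\in C_c(P_1)$ and $b,b'\in C_c(P_n)$ we have
\[
\sca{ab,a'b'}=\sca{b,\sca{a,a'}b'}.
\]
Indeed, the terms on the left correspond to equations $(gk)^{-1}g'k'=h\in H$ with $g,g'\in P_1$ and $k,k'\in P_n$. These read $g'k'=g(kh)$, so they force $g^{-1}g'\in H$ by (\ref{UF}). By coherence and (\ref{products}), multiplication therefore induces unitaries $X\otimes_\N X_n\to X_{n+1}$. So $F$ is the Fock module of $X$, and $\Lambda(C_c(P))$ is a dense subalgebra of $\T_X^+$. The map $b\otimes v\mapsto\lambda_y(b)v$ identifies $F\otimes_\N\ell^2(H_y)$ with $\ell^2(P_y)$. Hence
\[
\|\Lambda(a)\|=\sup_y\|\lambda_y^P(a)\|\leq\|a\|
\]
for every matrix $a$ over $C_c(P)$.

Let $v\in\ell^2(G_y)$ be finitely supported. Choose a minimal finite family $k_1,\dots,k_m\in G_y$ such that the sets $Pk_i$ cover its support. Then $k_ik_j^{-1}\notin P$ for $i\neq j$. If $g_ik_i=g_jk_j$ with $g_i,g_j\in P$ and $i\ne j$, then $g_i^{-1}g_j=k_ik_j^{-1}$, so $g_i$ and $g_j$ are incomparable. Hence no point lies in more than $w$ of the sets $Pk_i$. Write $v=\sum_iv_i$ with disjointly supported $v_i\in\ell^2(Pk_i)$. Since $\lambda_y(a)v_i\in\ell^2(Pk_i)$, (\ref{translate}) gives
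\[
\|\lambda_y(a)v\|^2\leq w\sum_i\|\lambda_y(a)v_i\|^2\leq w\,\|\Lambda(a)\|^2\|v\|^2 .
\]
The same estimate applies to matrices $a$ and vector valued $v$. Therefore $\|a\|\leq\sqrt w\,\|\Lambda(a)\|$ at every matrix level.
\end{proof}

\begin{theorem}\label{isometric}
Let $P$ be an open semigroupoid in a twisted locally compact Hausdorff \'etale groupoid. The following are equivalent.
\begin{itemize}
\item[(i)] $\A(P)$ is isometrically isomorphic to a tensor algebra.
\item[(ii)] $\A(P)$ is completely isometrically isomorphic to a tensor algebra.
\item[(iii)] $P$ is a tree and has a continuous coherent cocycle.
\end{itemize}
\end{theorem}

\begin{proof}
Combine Proposition~\ref{necessity} with the case $w=1$ of Proposition~\ref{sufficiency}.
\end{proof}

\section{Identifying the tensor algebras up to algebraic isomorphism}

In this section $G$ is \textit{topologically principal}: the invariant set $\Omega$ of units with trivial isotropy is dense in $\Go$. We begin with a standard consequence.

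\begin{lemma}\label{local}
Let $g\in G$ with $s(g)\in\Omega$, and let $d'$ and $d$ be bumps at $r(g)$ and $s(g)$ whose supports shrink to these points.
\begin{itemize}
\item[(i)] For every $a\in\C$ we have $\|d'ad\|\to|a(g)|$.
\item[(ii)] If $M\subseteq\C$ is a $\D$-bimodule, $g\in\supp M$ and $f$ is a bump at $g$, then $\dist(fd,M)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
The only element of $G$ from $s(g)$ to $r(g)$ is $g$. So if $a\in C_c(G)$, then by compactness $d'ad$ is eventually supported in any given open bisection containing $g$. This proves (i) for such $a$, and hence for all $a$. For (ii), choose $a\in M$ with $a(g)=f(g)$ and apply (i) to $f-a$. Note that, for fixed $d'$, we have $d'fd=fd$ when $d$ is small.
\end{proof}

The proof of the next lemma follows that of \cite[Theorem 1.4]{DHK}. We use Sinclair's stability lemma \cite[Lemma 1.6]{Sin}: if a linear map $\phi$ between Banach spaces has separating space $S$, and $\phi R_n'=R_n\phi$ for bounded operators $R_n',R_n$, then the sequence $\overline{R_1\cdots R_nS}$ is eventually constant.

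\begin{lemma}\label{automatic}
Every algebra isomorphism $\phi$ from a Banach algebra onto $\A$ is bounded.
\end{lemma}

\begin{proof}
Let $W=\supp S$. If the open set $s(W)$ is infinite, it contains points $y_1,y_2,\dots$ which carry disjointly supported bumps $d_n$. Put $R_n(a)=a-ad_n$ and $R_n'(b)=b-b\phi^{-1}(d_n)$. Then $\overline{R_1\cdots R_nS}$ vanishes on $G_{y_n}$ but not on $G_{y_{n+1}}$, contrary to the stability lemma. So $s(W)$ is finite, and similarly so is $r(W)$. If $g\in W$, then $r(g)$ and $s(g)$ are isolated, so they lie in $\Omega$. Their characteristic functions $p,q\in\D$ satisfy $\dim p\A q=1$. Hence $b\mapsto p\phi(b)q=\phi(\phi^{-1}(p)b\phi^{-1}(q))$ is continuous and $pSq=0$, which contradicts $g\in W$. Thus $S=0$.
\end{proof}

Until Theorem~\ref{main} we fix an isomorphism $\phi:T=\T_Y^+\to\A$. Put
\[
K=\|\phi\|\,\|\phi^{-1}\|,\qquad J_n=\phi(T_n),\qquad J=J_1 .
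\]
Although $\phi(B)$ need not contain $\D$, the ideals $J_n$ can be identified.

\begin{lemma}\label{support}
We have $\supp J=Q$. In particular, $Q$ is open and $J\subseteq\A(Q)$.
\end{lemma}

\begin{proof}
The closed ideal $J\cap\D$ of $\D$ coincides with all its powers, so it lies in $\bigcap_nJ_n=0$. Suppose that $y\in\Omega\cap\supp J$. By Lemma~\ref{local}, some bump $d$ at $y$ has $\dist(d,J)<1$. Choose $0\neq a\in\D$ with $ad=a$. Then $\dist(a,J)\leq\dist(a,J)\dist(d,J)$, so $a\in J$, a contradiction. Hence $J$ vanishes on $\Omega$, and therefore on $\Go$. Multiplying by bumps in $C_c(H)$, we see that $J$ vanishes on $H$.

Conversely, let $g\in Q$, let $y=s(g)$ and let $f\in C_c(P)$ be a bump at $g$. The closed left ideal $L=\{a\in\A\mid a|_{H_y}=0\}$ contains $J$ and $f$. Since $\A/J$ is isomorphic to the $\ca$-algebra $B$, the left ideal $L/J$ has a right approximate unit. So there are $a\in L$ and $b\in J$ with $\|f-fa-b\|<1$. As $(fa)(g)=f(g)a(y)=0$, we have $b(g)\neq0$.
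\end{proof}

\begin{lemma}\label{ideals}
The function $\delta$ of \textup{(\ref{length})} is finite, and $J_n=\A(Q^n)$ for all $n$.
\end{lemma}

\begin{proof}
First we note that if $g\in Q^n$ and $s(g)\in\Omega$, then $g\in\supp J_n$. Indeed, write $g=hk$ with $h\in Q$ and $k\in Q^{n-1}$. By induction, some $b\in J_{n-1}$ has $b(k)\neq0$. By Lemmas~\ref{local} and~\ref{support} there are elements $a\in J$ arbitrarily close to bumps at $h$, and for a sufficiently close one, $(ab)(g)\neq0$.

Let $g_0\in P$, and let $f\in C_c(P)$ be a bump with $|f|=1$ on an open neighborhood $V$ of $g_0$. Put $\Gamma_t=\phi\gamma_t\phi^{-1}$, and fix $t<1$ with $K\|f-\Gamma_t(f)\|\leq1/2$. Suppose that $g_0\in Q^n$. The open set $V\cap Q^n$ contains an element $g$ with $s(g)\in\Omega$. If $d$ is a bump at $s(g)$, then $\Gamma_t(d)-d\in J$ vanishes at $s(g)$. Hence
\[
1=|(f\Gamma_t(d))(g)|\leq\|(f-\Gamma_t(f))\Gamma_t(d)\|+\|\Gamma_t(fd)\|\leq\tfrac12+\|\Gamma_t(fd)\|.
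\]
As the support of $d$ shrinks, $\dist(fd,J_n)\to0$ by Lemma~\ref{local}. Since $\Gamma_t$ has norm at most $Kt^n$ on $J_n$, we conclude that $Kt^n\geq1/2$. This bounds $n$, and so $\delta(g_0)<\infty$.

The closed ideal $B\cap\phi^{-1}(\A(Q))$ of $B$ coincides with all its powers, so its image lies in $\bigcap_n\A(Q^n)=0$. Since $T=B+T_1$ and $J\subseteq\A(Q)$, it follows that $J=\A(Q)$. Now use (\ref{products}).
\end{proof}

Write $P_n=Q^n\setminus Q^{n+1}$, so that $J_{n+1}$ vanishes on $P_n$. The leading coefficient maps
\[
\sigma_n=E_n\circ\phi^{-1}:J_n\longrightarrow Y^n
\]
are surjective, and $\ker\sigma_n=J_{n+1}$. For $a\in J_n$ and $b\in J_m$ they satisfy
\begin{equation}\label{symbols}
\sigma_{n+m}(ab)=\sigma_n(a)\sigma_m(b),\qquad a-\phi(\sigma_n(a))\in J_{n+1}.
\end{equation}
Since $\A=\N\oplus J$, the restriction $\beta:\N\to B$ of $\sigma_0$ is an isomorphism of Banach algebras. It need not preserve adjoints. Nevertheless the inner product of $Y^n$ provides enough module maps into $\N$.

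\begin{lemma}\label{functional}
Let $g\in P_n$ and let $f\in C_c(Q^n)$ be a bump at $g$. There is a right $\N$-module map $\psi:J_n\to\N$, vanishing on $J_{n+1}$, such that
\begin{itemize}
\item[(i)] $\psi(f)(s(g))\neq0$;
\item[(ii)] if $a_i\in J_n$, $b_i\in J_m$ and $\sum_ia_ib_i\in J_{n+m+1}$, then $\sum_i\psi(a_i)b_i\in J_{m+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\eta\in Y^n$ put $\psi_\eta(a)=\beta^{-1}(\eta^*\sigma_n(a))$. By (\ref{symbols}) we have $\sigma_m(\psi_\eta(a)b)=\eta^*\sigma_{n+m}(ab)$ for $b\in J_m$. So $\psi_\eta$ has all the required properties except perhaps (i).

Let $\xi=\sigma_n(f)$ and $c=\beta^{-1}(|\xi|)$. For $d\in\D$ we have $\|\beta(cd)\|=\|\xi\beta(d)\|=\|\sigma_n(fd)\|$. Hence $cd=0$ if and only if $fd\in J_{n+1}$, and by (\ref{symbols}),
\[
\|cd\|\geq K^{-1}\dist(fd,J_{n+1}).
\]
Let $V$ be an open neighborhood of $g$ on which $|f|=1$. A bump $d$ at $s(g)$ supported in $s(V)$ has $(fd)(g)\neq0$, so $cd\neq0$. Therefore there is $g'\in V$ such that $y=s(g')$ lies in $\Omega$ and $(c^*c)(y)>0$. For every bump $d$ at $y$ we then have $cd\neq0$, i.e., $fd\notin J_{n+1}$. As $Q^{n+1}$ is open, this forces $g'\in P_n$. So in fact $\dist(fd,J_{n+1})\geq1$ and $\|dc^*cd\|\geq K^{-2}$ for all such $d$. Lemma~\ref{local} gives $(c^*c)(y)\geq K^{-2}$. Since $V$ can be arbitrarily small, $(c^*c)(s(g))\geq K^{-2}$.

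Finally, if $\eta=\xi(|\xi|+\eps)^{-1}\beta(c^*)^*$, then $\psi_\eta(f)\to c^*c$ as $\eps\to0$. So (i) holds for small $\eps$.
\end{proof}

\begin{proposition}\label{structure}
The function $\delta$ is a continuous coherent cocycle, and $P$ is a separated multitree.
\end{proposition}

\begin{proof}
Throughout the proof, $g\in P_n$, $f$ and $\psi$ are as in Lemma~\ref{functional}.

If $g'$ is close to $g$, then $g'\in Q^n$ and $\psi(f)(s(g'))\neq0$. So $\psi(fd)=\psi(f)d\neq0$ for every bump $d$ at $s(g')$. Hence $fd\notin J_{n+1}$, and so $g'\notin Q^{n+1}$. This shows that $\delta$ is continuous.

Let $k\in P_m$ with $r(k)=s(g)$, and suppose that $gk\in Q^{n+m+1}$. For a small bump $u$ at $k$ we have $fu\in J_{n+m+1}$, and so $\psi(f)u\in J_{m+1}$. But $(\psi(f)u)(k)=\psi(f)(s(g))u(k)\neq0$. This contradiction shows that $\delta$ is additive, and hence a coherent cocycle.

Next suppose that $gk=g'k'$ with $g'\in P_n$ and $k,k'\in P_m$. Let $f'\in C_c(P_n)$ be a bump at $g'$ and let $u$ be a small bump at $k$. Then $u'=f'^*fu\in C_c(P_m)$ is a bump at $k'$, and $fu=f'u'$. Hence $\psi(f)u-\psi(f')u'\in J_{m+1}$. Evaluating at $k$, we get
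\[
\psi(f')(kk'^{-1})\,u'(k')=\psi(f)(s(g))\,u(k)\neq0 .
\]
Since $\psi(f')\in\N$, it follows that $g^{-1}g'=kk'^{-1}\in H$. This proves (\ref{UF}).

Finally suppose that $g'\in P$ and $g^{-1}g'\in\overline H$. By continuity of the cocycle, $g'\in P_n$. Let $f'\in C_c(P_n)$ be a bump at $g'$. If $h\in H$ is close to $g^{-1}g'$ and $d$ is a small bump at $s(h)$, then $u=f^*f'd\in C_c(H)$ is a bump at $h$ and $fu=f'd$. So $\psi(f)u=\psi(f')d$, and evaluation at $h$ gives $|\psi(f')(h)|=|\psi(f)(r(h))|$. Letting $h\to g^{-1}g'$ we obtain $\psi(f')(g^{-1}g')\neq0$. Hence $g^{-1}g'\in H$, and $P$ is separated.
\end{proof}

It remains to estimate the width. The idea is that of \cite[Theorem 3.7]{KR}, where the sum of two matrix units in a row is shown to have norm $\sqrt2$ in the limit algebra and norm $1$ in the tensor algebra. Since $\beta$ may distort projections, we work with central projections in the bidual.

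\begin{proposition}\label{lower}
We have $w(P)\leq K^2$.
\end{proposition}

\begin{proof}
We first show that incomparability is an open condition. Let $g,g'\in P$ have the same range, with $\delta(g)\leq\delta(g')$, and factor $g'=hk$ in $P$ with $\delta(h)=\delta(g)$. By (\ref{UF}), $g$ and $g'$ are incomparable exactly when $g^{-1}h\notin H$. Since multiplication is open, $\delta$ is continuous and $P$ is separated, this persists for nearby pairs with a common range.

Let $g_1,\dots,g_m\in P$ be pairwise incomparable with common range $x$. By the above, we may assume that $x\in\Omega$. Put $y_i=s(g_i)$ and $n_i=\delta(g_i)$. We extend $\phi$, $\beta$ and the evaluation functionals weak* continuously to the biduals. Let $p_i\in\D^{**}$ be the characteristic function of $\{y_i\}$ and let $q_i=\beta(p_i)$. Let $z_i$ be the central projection of $B^{**}$ such that $z_iB^{**}$ is the weak* closed ideal generated by $q_i$.

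Let $i\neq j$. The only element of $G$ from $y_j$ to $y_i$ is $g_i^{-1}g_j$, which is not in $P$. So for $a\in J_n$ and shrinking bumps $d_i,d_j$ at $y_i,y_j$, Lemma~\ref{local} gives
\[
q_i\sigma_n(a)q_j=q_i\sigma_n(d_iad_j)q_j\longrightarrow0 .
\]
Thus $q_iY^nq_j=0$ for all $n\geq0$. It follows that $q_iT^{**}q_j=0$, and therefore
\begin{equation}\label{orthogonal}
z_iT^{**}z_j=0,\qquad i\neq j.
\end{equation}
In particular the $z_i$ are mutually orthogonal.

Let $f_i\in C_c(P_{n_i})$ be a bump at $g_i$, and put
\[
\xi_i=\sigma_{n_i}(f_i),\qquad \xi=\sum_{i=1}^m\xi_iz_i\in T^{**}.
\]
Each $\xi_i^*\xi_j$ lies in $T$ or in its adjoint. So (\ref{orthogonal}) gives $\xi^*\xi=\sum_iz_i\xi_i^*\xi_iz_i$, and hence $\|\xi\|\leq\max_i\|\xi_i\|\leq\|\phi^{-1}\|$.

We claim that $\phi(\xi)(g_j)=f_j(g_j)$ for each $j$. For $b\in B$, (\ref{symbols}) shows that $\phi(\xi_jb)-f_j\beta^{-1}(b)\in J_{n_j+1}$, so
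\[
\phi(\xi_jb)(g_j)=f_j(g_j)\,\beta^{-1}(b)(y_j).
\]
This extends to $b\in B^{**}$. Since $\beta^{-1}(z_j)p_j=p_j$, we get $\phi(\xi_jz_j)(g_j)=f_j(g_j)$. Next, $\phi(q_j)-p_j$ lies in the weak* closure of $J$, and $p_jJp_j=0$ by Lemmas~\ref{local} and~\ref{support}. Hence $p_j=p_j\phi(q_j)p_j$. For $i\neq j$, (\ref{orthogonal}) now gives
\[
\phi(z_i)p_j=\phi\big(z_i\,\phi^{-1}(p_j)\,q_j\big)p_j=0,
\]
and so $\phi(\xi_iz_i)(g_j)=(\phi(\xi_iz_i)p_j)(g_j)=0$. This proves the claim.

For $a\in\A$ we have $\sum_j|a(g_j)|^2\leq(aa^*)(x)\leq\|a\|^2$, and the inequality $\sum_j|a(g_j)|^2\leq\|a\|^2$ passes to $\A^{**}$. Hence $m\leq\|\phi(\xi)\|^2\leq K^2$.
\end{proof}

\begin{theorem}\label{main}
Let $P$ be an open semigroupoid in a twisted, topologically principal, locally compact Hausdorff \'etale groupoid. The following are equivalent.
\begin{itemize}
\item[(i)] $\A(P)$ is isomorphic, as a complex algebra, to a tensor algebra.
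\item[(ii)] $\A(P)$ is completely boundedly isomorphic to a tensor algebra.
\item[(iii)] $P$ is a separated multitree of finite width and has a continuous coherent cocycle.
\end{itemize}
Every isomorphism $\phi$ from a tensor algebra onto $\A(P)$ is bounded and satisfies $\|\phi\|\,\|\phi^{-1}\|\geq\sqrt{w(P)}$. If \textup{(iii)} holds, there is one with $\|\phi\|_{cb}\,\|\phi^{-1}\|_{cb}=\sqrt{w(P)}$.
\end{theorem}

\begin{proof}
Lemma~\ref{automatic} and Propositions~\ref{structure} and~\ref{lower} show that (i) implies (iii), and they give the lower bound. Proposition~\ref{sufficiency} shows that (iii) implies (ii) and that the bound is attained. Clearly (ii) implies (i).
\end{proof}

\section{Special cases and examples}

We first record what Theorem~\ref{main} says for the algebras studied in \cite{KR}, where separation is automatic.

\begin{corollary}
A triangular limit algebra $\A$ is algebraically isomorphic to a tensor algebra if and only if the partial order $\R(\A)$ has a continuous coherent cocycle, its intervals are totally ordered, and the antichains in the sets $\{y\mid(x,y)\in\R(\A)\}$ have uniformly bounded size.
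\end{corollary}

Since the width is an integer, we also obtain two forms of rigidity.

\begin{corollary}\label{nest}
Let $G$ be topologically principal and let $\phi$ be an algebra isomorphism from a tensor algebra onto $\A(P)$. If $\|\phi\|\,\|\phi^{-1}\|<\sqrt2$, or if $P$ is a tree, then $\A(P)$ is completely isometrically isomorphic to a tensor algebra. In particular, an infinite dimensional full nest algebra, such as a refinement limit algebra, is a Dirichlet algebra which is not algebraically isomorphic to any tensor algebra.
\end{corollary}

\begin{proof}
In both cases $w(P)=1$ and $P$ has a continuous coherent cocycle, by Theorem~\ref{main}. So Theorem~\ref{isometric} applies. A full nest algebra is strongly maximal, so its fundamental relation is a tree. By \cite[Proposition 4.1]{KR} it is Dirichlet and is not isometrically isomorphic to a tensor algebra.
\end{proof}

\begin{example}\label{independent}
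Let $V_m\subseteq M_{m+1}(\bbC)$ be spanned by the diagonal and the first row. Its relation satisfies condition (iii) of Theorem~\ref{main} and has width $m$. So every number $\sqrt m$ occurs as a least distortion. Each of the following limit algebras satisfies all but one of the four requirements in that condition.
\begin{itemize}
\item[(a)] The unitization of the $c_0$-direct sum of the algebras $V_m$ has infinite width.
\item[(b)] The relation of $V_1\otimes V_1$ is a diamond, which is not a multitree.
\item[(c)] A refinement limit algebra has no continuous coherent cocycle.
\item[(d)] Consider the convergent sequences in $V_2+\bbC e_{23}+\bbC e_{32}$ whose limit lies in $V_2$. The cocycle equals $1$ at the positions $(1,2)$ and $(1,3)$, and $0$ elsewhere. The position $(2,3)$ at infinity lies in $P^{-1}P$ and in $\overline H$, but not in $H$. So $P$ is not separated.
\end{itemize}
\end{example}

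Theorem~\ref{isometric} also applies to groups, where it takes the following form.

\begin{corollary}
Let $P$ be a submonoid of a discrete group $G$, with group of units $H$. The closed span of $P$ in $\ca_r(G)$ is isometrically isomorphic to a tensor algebra if and only if $P=\bigcup_{n\geq0}g^nH$ for some $g\in P$ with $Hg\subseteq gH$.
\end{corollary}

\begin{proof}
Both conditions hold if $P=H$, so assume that $P\neq H$. If $P$ is a tree with a coherent cocycle and $g\in P_1$, then $P_1=gH$. Hence $Hg\subseteq gH$ and $P_n=g^nH$. Conversely, if $P$ has the stated form, then $g\in Q$, $P$ is a tree, and $\delta(g^nh)=n$ is a well defined coherent cocycle.
\end{proof}

Our last example shows that Theorem~\ref{main}, unlike Theorem~\ref{isometric}, does not extend to all \'etale groupoids.

\begin{example}\label{free}
Let $\bbF_\infty$ be the free group on generators $g_1,g_2,\dots$, and let $G$ be the product of $\bbF_\infty$ with the full equivalence relation on $\{1,2\}$. Let $P$ consist of the two units and the elements $(g_i,(1,2))$. Then $w(P)=\infty$, and
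\[
\A(P)=\begin{bmatrix}\bbC&E\\0&\bbC\end{bmatrix}\subseteq M_2(\ca_r(\bbF_\infty)),
\]
where $E$ is the closed span of the unitaries $\lambda(g_i)$. By Haagerup's inequality \cite[Lemma 1.4]{Haa},
\[
\|\alpha\|_2\leq\Big\|\sum_i\alpha_i\lambda(g_i)\Big\|\leq2\|\alpha\|_2
\]
for every finitely supported scalar sequence $\alpha$. Hence $E$ is isomorphic to $\ell^2$. So $\A(P)$ is boundedly isomorphic to the tensor algebra of the graph with two vertices and infinitely many parallel edges, although $P$ has infinite width.
\end{example}

\end{document}
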